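\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\allowdisplaybreaks

\title{Computing Minimum-Distortion Maps on the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimum distortion problem asks for a bijection between two $n$-point sets
that minimizes the product of its Lipschitz constant and that of its inverse.
For $X,Y\subset\R^1$, polynomial-time algorithms have been known only when the
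optimum $\alpha$ is below $13.602$. We give an exact algorithm that runs in
$n^{O(\sqrt{\alpha})}$-time, and hence in polynomial time for every constant
$\alpha$. We also show that the exponent is tight: the problem is W[1]-hard in
$\alpha$, and the Exponential Time Hypothesis excludes a running time of
$\varphi(\alpha)\,n^{o(\sqrt\alpha)}$. In contrast, a $(1+\eps)$-approximation
can be found in $(1/\eps)^{O(\alpha\log 2\alpha)}n^{O(1)}$-time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper is about matching two point sets on the real line so that distances
change as little as possible. The change can be measured additively or
multiplicatively. The first choice leads to the Gromov-Hausdorff distance. The
second leads to the \emph{minimum distortion problem}, introduced by Kenyon,
Rabani, and Sinclair \cite{KRS} as a model of shape matching and as a
relative of graph isomorphism and bandwidth.

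The multiplicative problem is difficult even on the line, since a map of small
distortion can reorder the points at many scales at once. The authors of
\cite{KRS} find an optimal bijection in polynomial time if its distortion is
less than $3+2\sqrt2$, and less than $5+2\sqrt6$ in the journal version.
Chandran et al.\ \cite{CMOPSS} raise the threshold to $13.602$. They also show
that the underlying method, dynamic programming based on forbidden permutation
patterns, cannot go beyond $7+4\sqrt3\approx13.93$. At the other extreme, Hall
and Papadimitriou \cite{HP} prove that the problem is NP-hard, even to
approximate, when the optimum is polynomially large in the number of points.
To our knowledge, the range between these results has remained open; see
\cite{BBTZ} for a recent account. Three questions arise:
\begin{enumerate}[(i)]
\item Can an optimal bijection be found in polynomial time for \emph{every}
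  constant bound on the distortion?
\item If so, how fast must the degree of the polynomial grow with the bound?
\item Can this growth be avoided by settling for an approximation?
\end{enumerate}
We answer all three.

\paragraph{Background and Related Work}
Throughout, $X,Y\subset\R^1$ are finite sets with $2\le|X|\le|Y|=n$.

\begin{definition}[Distortion]
For an injection $f:X\to Y$, let
$$\Lip(f)=\max_{x\ne x'}\frac{|f(x)-f(x')|}{|x-x'|},\qquad
\Lip(f^{-1})=\max_{x\ne x'}\frac{|x-x'|}{|f(x)-f(x')|}.$$
The \emph{distortion} of $f$ is $\Dist(f)=\Lip(f)\Lip(f^{-1})$. We write
$\alpha(X,Y)$ for the least distortion of an injection $X\to Y$.
\end{definition}

The problem of \cite{KRS} is the case $|X|=|Y|$. In $\R^3$, it is NP-hard to
approximate within a factor less than $3$ \cite{PS}. The case $|X|<|Y|$ is a
form of pattern matching; Allair and Vigneron \cite{AV} give approximation
algorithms for it in doubling spaces, with running times exponential in $|X|$.
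Random subsets of an interval are studied in \cite{BBTZ}. We take all
coordinates to be rational, and we omit from running times a factor polynomial
in their bit length.

Extremal choices also appear in the additive setting. To compare the Gromov-Hausdorff
distance on the line with the Hausdorff distance under isometry, Majhi, Vitter,
and Wenk \cite{MVW} fix an extremal pair of edges of a correspondence. The
distortion bound then restricts which other edges can cross this pair, and how
far they can reach. For multiplicative distortion, which
they do not study, we
make an extremal choice in each part of a recursive decomposition. The extremal object
is a smallest heavy square in the exact algorithm, and a widest gap in the
approximation scheme. In our lower bound, two
edges that exhaust the allowed distortion can move relative to each other in
only one direction.

We borrow three ideas. The graph of Definition~\ref{def:link} is the
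incidence graph of a permutation, whose width was used for pattern matching by
Ahal and Rabinovich \cite{AR}. Enlarging a smallest heavy ball by a random
amount is a known way of finding geometric separators \cite{SW,HarPeled}.
Finally, our reduction starts from the grid tiling problem of Marx and
Sidiropoulos \cite{MS}.

\paragraph{Our Contribution}
Let $\alpha=\alpha(X,Y)$. In Theorem~\ref{thm:main}, we compute an optimal map
in
$$n^{O(\sqrt\alpha)}\text{-time}.$$
The algorithm does not need to know $\alpha$, and it applies to injections as
well as bijections. Its running time is polynomial for every constant $\alpha$,
and quasi-polynomial for polylogarithmic $\alpha$. In
Theorem~\ref{thm:lb}, we show that the exponent $\sqrt\alpha$ is optimal up to a
constant factor under the Exponential Time Hypothesis (ETH), already for
bijections. The hardness disappears when a small error is allowed:
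Theorem~\ref{thm:approx} gives an approximation scheme for bijections whose
degree in $n$ depends on neither $\alpha$ nor $\eps$.

\section{Distortion vs Crossings}\label{sec:cross}
In this section, we draw a map as a set of points in the plane, and we bound the
number of distortion constraints that cross the boundary of a suitable square.
This bound is the source of the exponent $\sqrt\alpha$.

\subsection{Links}
We identify an injection $f$ with the set of its \emph{pairs}
$(x,f(x))\in\R^2$. For two given pairs, $\Delta x$ and $\Delta y$ denote the
differences of their first and second coordinates.

\begin{definition}[Admissible Map]
An injection is \emph{$(A,B)$-admissible} if any two of its pairs satisfy
\begin{align}
|\Delta y|&\le A|\Delta x|,\label{eq:A}\\
|\Delta x|&\le B|\Delta y|.\label{eq:B}
\end{align}
It is \emph{$K$-admissible} if it is $(K,K)$-admissible.
\end{definition}

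\begin{definition}[Link]\label{def:link}
Two pairs of $f$ are joined by an \emph{$X$-link} if their first coordinates are
consecutive in $X$, and by a \emph{$Y$-link} if their second coordinates are
consecutive in $f(X)$. For $S\subseteq f$, we denote by $\partial S$ the set of
links with exactly one end in $S$.
\end{definition}

The links form two paths, each through all the pairs. Two pairs may be joined by
a link of each kind, and every pair lies on at most four links. The next
observation is standard; compare \cite{KRS}.

\begin{lemma}[Links Suffice]\label{lem:links}
An injection is $(A,B)$-admissible if and only if \eqref{eq:A} holds on every
$X$-link and \eqref{eq:B} holds on every $Y$-link.
\end{lemma}
\begin{proof}
Along the $X$-links between two pairs, the values $|\Delta x|$ add up to the
distance between their first coordinates. Summing \eqref{eq:A} over these links
and using the triangle inequality gives \eqref{eq:A} for the two pairs. The same
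argument applies to \eqref{eq:B} and the $Y$-links.
\end{proof}

One might hope to build a map from left to right, remembering only the links
that cross the current position. The following example shows why this fails.

\begin{example}[A Spiral]
Let $X=Y=\{\pm2^i\mid1\le i\le m\}$ and $f(\pm2^i)=\pm(-1)^i2^i$. Distances
change by a factor of at most $3$, so $\Dist(f)\le9$. Yet all $2m-1$ of the
$Y$-links cross the line $x=0$. On the other hand, a square centered at the
origin separates the ends of at most four links.
\end{example}

\subsection{Cutting by Squares}
For a center $c\in\R^2$ and a radius $r\ge0$, let
$Q(c,r)=\{u\mid\|u-c\|_\infty\le r\}$. A link \emph{crosses} this square if
exactly one of its ends lies in it. Note that $K\ge1$ whenever a $K$-admissible
map exists.

\begin{lemma}[Crossing]\label{lem:cross}
Let $f$ be $K$-admissible. For any $c\in\R^2$ and $R>0$, there exists
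$r\in[R,2R)$ such that at most $8K+4$ links cross $Q(c,r)$.
\end{lemma}
\begin{proof}
Choose $r$ uniformly at random from $[R,2R)$. A link with ends $u,v$ crosses
$Q(c,r)$ only if $r$ lies between $\|u-c\|_\infty$ and $\|v-c\|_\infty$. This
has probability at most $\|u-v\|_\infty/R$.

The $X$-links project to intervals of the first axis with disjoint interiors. A
link that can cross has an end over the open window $(c_1-2R,c_1+2R)$. At most
two such $X$-links extend beyond the closed window. The projections of the
others have total length at most $4R$, and each of these links satisfies
$\|u-v\|_\infty\le K|\Delta x|$. So the expected number of crossing $X$-links is
at most $4K+2$. By symmetry, the same bound holds for the $Y$-links.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $f$ be $(A,B)$-admissible, and put $W=40\sqrt{AB}+20$. Every $S\subseteq f$
with $|S|\ge2$ and $|\partial S|\le W$ has a partition into non-empty sets
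$S_1,S_2$ with $|\partial S_1|,|\partial S_2|\le W$.
\end{lemma}
\begin{proof}
The rescaling $(x,y)\mapsto(\sqrt A\,x,\sqrt B\,y)$ preserves the links and makes
$f$ a $K$-admissible map with $K=\sqrt{AB}$. Let $N=|\partial S|$. If $N\le W-4$,
we take $S_1$ to be any single pair of $S$.

Assume now that $N>W-4\ge56$. Give each pair of $S$ a weight equal to the number
of its links to $f\setminus S$. The total weight is $N$. Let $Q(c,R)$ be a square
of least radius that contains weight at least $N/5$. A single pair weighs at
most $4<N/5$, so $R>0$. Choose $r\in[R,2R)$ by Lemma~\ref{lem:cross}, and put
$$S_1=S\cap Q(c,r),\qquad S_2=S\setminus S_1.$$
The square $Q(c,r)$ contains $Q(c,R)$ and is the union of four squares of radius
$r/2<R$. Hence the weight of $S_1$ lies in $[N/5,4N/5)$. Both parts are therefore
non-empty and weigh at most $4N/5$. A link of $\partial S_i$ either goes to
$f\setminus S$ or crosses $Q(c,r)$, so
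$$|\partial S_i|\le\frac{4W}5+8K+4=W.\qedhere$$
\end{proof}

\section{Computing the Minimum Distortion in $\R^1$}\label{sec:main}
We first state the main result and reduce it to a decision problem. The three
subsections then give the decision algorithm, the approximation scheme, and the
matching lower bound.

\begin{theorem}[Exact Algorithm]\label{thm:main}
An injection $X\to Y$ of distortion $\alpha=\alpha(X,Y)$ can be computed in
$n^{O(\sqrt\alpha)}$-time.
\end{theorem}
\begin{proof}
For any injection $f$, the number $\Lip(f)$ is one of the $O(n^4)$ ratios of a
distance in $Y$ to a distance in $X$, and $\Lip(f^{-1})$ is the reciprocal of
such a ratio. This gives $O(n^8)$ candidates $(A,B)$ with $AB\ge1$. We process
them in increasing order of $AB$, and test each by Theorem~\ref{thm:decide}.
The first success occurs at $AB=\alpha$ and returns an optimal map.
\end{proof}

\subsection{Deciding Admissibility}
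Fix $A,B>0$ with $AB\ge1$. The decomposition given by Lemma~\ref{lem:split}
depends on the unknown map. We therefore keep track of all partial maps that
have a short boundary, remembering only that boundary.

\begin{definition}[Profile]
A \emph{profile} $\Pi=(\cH,\cV)$ consists of two sets of couples
$\big((x,y),(x',y')\big)$ of elements of $X\times Y$. The couples of $\cH$ have
$x\le x'$, and their intervals $[x,x']$ are pairwise disjoint. The couples of
$\cV$ have $y\le y'$, and their intervals $[y,y']$ are pairwise disjoint. The
\emph{size} of $\Pi$ is $|\cH|+|\cV|$.

A partial injection $g\subseteq X\times Y$ \emph{realizes} $\Pi$ if
\begin{enumerate}[i)]
\item $g$ contains every pair named in $\Pi$;
\item the domain of $g$ is the set of all points of $X$ in the intervals of
  $\cH$, and its image lies in the union of the intervals of $\cV$;
\item \eqref{eq:A} holds for any two pairs of $g$ that are consecutive in the
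  first coordinate and lie over the same interval of $\cH$, and \eqref{eq:B}
  holds for any two that are consecutive in the second coordinate and lie over
  the same interval of $\cV$.
\end{enumerate}
\end{definition}

\begin{definition}[Merger]
Let $\Pi_1,\Pi_2$ be profiles such that the intervals of $\cH_1$ are disjoint
from those of $\cH_2$, and likewise for $\cV_1,\cV_2$. Sort $\cH_1\cup\cH_2$ and
$\cV_1\cup\cV_2$ by their intervals. To \emph{glue} two neighboring couples
$(u,v),(u',v')$ is to replace them by $(u,v')$. In the first list, this is
allowed if the first coordinates of $v,u'$ are consecutive in $X$ and $v,u'$
satisfy \eqref{eq:A}. In the second list, it is allowed if $v,u'$ satisfy
\eqref{eq:B}. A profile obtained by any number of allowed gluings is a
\emph{merger} of $\Pi_1$ and $\Pi_2$.
\end{definition}

\begin{theorem}[Decision Algorithm]\label{thm:decide}
In $n^{O(\sqrt{AB})}$-time, one can find an $(A,B)$-admissible injection
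$X\to Y$ or decide that there is none.
\end{theorem}
\begin{proof}
Let $s=40\lceil\sqrt{AB}\rceil+22$. For each $u\in X\times Y$, we start with the
profile $\cH=\cV=\{(u,u)\}$, which is realized by $\{u\}$. We close this
collection under mergers of size at most $s$. We accept if it contains a profile
with $|\cH|=|\cV|=1$ in which the interval of $\cH$ is $[\min X,\max X]$. There
are $n^{O(s)}$ profiles of size at most $s$, and two profiles have $2^{O(s)}$
mergers. So the closure takes $n^{O(s)}$-time.

\emph{Soundness.} Let $g_1,g_2$ realize $\Pi_1,\Pi_2$, and let $\Pi$ be a merger.
The disjointness of the intervals makes $g_1\cup g_2$ a partial injection. Gluing
in $\cH$ covers no new point of $X$. Each gluing creates exactly one new
requirement in iii), namely the one that was tested. Thus $g_1\cup g_2$ realizes
$\Pi$, and we can store a realization with each profile found. By
Lemma~\ref{lem:links}, a realization of an accepting profile is an
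$(A,B)$-admissible injection of all of $X$.

\emph{Completeness.} Let $f$ be $(A,B)$-admissible. A non-empty set
$S\subseteq f$ breaks into maximal runs along the path of $X$-links, and also
along the path of $Y$-links. The first and last pairs of these runs form a
profile $\Pi(S)$ of size at most $|\partial S|+2$. If $S$ is partitioned into
$S_1,S_2$, then gluing across the links between the two parts shows that
$\Pi(S)$ is a merger of $\Pi(S_1)$ and $\Pi(S_2)$. By Lemma~\ref{lem:split} and
induction on $|S|$, the algorithm finds $\Pi(S)$ whenever $|\partial S|\le W$.
As $\partial f=\emptyset$, it finds the accepting profile $\Pi(f)$.
\end{proof}

\subsection{An Approximation Scheme}
A profile records the ends of its runs exactly, at a cost of a power of $n$ for
each run. For bijections, we can avoid this cost by rounding. To this end, we
anchor the decomposition at the widest gaps of $X$. A \emph{gap} of a set is the
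interval between two of its consecutive points.

Let $|X|=|Y|$. Split $X$ at a widest gap, and split both sides recursively. This
produces a binary tree, each node of which is a set $I$ of consecutive points of
$X$. Let $g(I)$ be the length of a widest gap of $I$, with $g(I)=0$ for a
singleton. A gap of $X$ that flanks $I$ was a widest gap of an ancestor of $I$,
so its length is at least $g(I)$. For $J\subseteq Y$, a \emph{border} of $J$ is
a gap of $Y$ with exactly one end in $J$, called its \emph{inner end}. Apart from
at most two, all borders lie between $\min J$ and $\max J$; we call those
\emph{interior}.

\begin{lemma}[Borders]\label{lem:border}
Let $f$ be an $(A,1)$-admissible bijection and $I$ a node. Consider a border of
$f(I)$ with length $\ell$ and inner end $y$. For some $x_0\in\{\min I,\max I\}$,
$$|f^{-1}(y)-x_0|\le\ell\quad\text{and}\quad|y-f(x_0)|\le A\ell.$$
If the border is interior, then also $g(I)\le\ell\le A\,g(I)$.
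\end{lemma}
\begin{proof}
Let $y'$ be the other end of the border. The points $f^{-1}(y)\in I$ and
$f^{-1}(y')\notin I$ are at distance at most $\ell$. The closed interval between
them contains an end $x_0$ of $I$ and the gap flanking $I$ at $x_0$. This gives
the two displayed bounds and $\ell\ge g(I)$. If the border is interior, then two
consecutive points of $I$ are mapped to opposite sides of it. Hence
$\ell\le A\,g(I)$.
\end{proof}

\begin{theorem}[Approximation Scheme]\label{thm:approx}
Let $|X|=|Y|$, $\alpha=\alpha(X,Y)$, and $0<\eps\le\frac12$. A bijection of
distortion at most $(1+\eps)\alpha$ can be computed in
$(1/\eps)^{O(\alpha\log2\alpha)}n^{O(1)}$-time.
\end{theorem}
\begin{proof}
For a candidate $(A,B)$, we give a procedure that succeeds whenever an
$(A,B)$-admissible bijection exists, and whose output, on success, has distortion
at most $(1+2\eps)AB$. Running it with $\eps/2$ on the candidates, in the order
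used for Theorem~\ref{thm:main}, proves the theorem. After scaling $Y$, we may
assume that $B=1$.

For a gap $\gamma$ of $Y$ with length $\ell$, put
$q_\gamma(x)=\lfloor x/(\eps\ell)\rfloor$. A \emph{partial solution} on a node
$I$ is an injection $h:I\to Y$ that satisfies \eqref{eq:A} on consecutive points
of $I$ and
\begin{equation}\label{eq:round}
|q_\gamma(h^{-1}(y))-q_\gamma(h^{-1}(y'))|\le1/\eps+1
\end{equation}
for every gap $\gamma=[y,y']$ of $Y$ with both ends in $h(I)$. The restriction of
an $(A,1)$-admissible bijection is a partial solution. Conversely,
\eqref{eq:round} implies $|h^{-1}(y)-h^{-1}(y')|\le(1+2\eps)\ell$. By
Lemma~\ref{lem:links}, a partial solution on $X$ thus has distortion at most
$(1+2\eps)A$.

The \emph{signature} of $h$ consists of the two \emph{anchors}
$h(\min I),h(\max I)$, the set $h(I)$, and the integer $q_\gamma(h^{-1}(y))$ for
each border $\gamma$ of $h(I)$ with inner end $y$. Call a signature
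\emph{plausible} if
\begin{enumerate}[i)]
\item each recorded integer equals $q_\gamma(x)$ for some real $x$ within the
  length of $\gamma$ from $\min I$ or $\max I$, and
\item each interior border has length $\ell\in[g(I),A\,g(I)]$ and inner end
  within $A\ell$ of an anchor.
\end{enumerate}
By Lemma~\ref{lem:border}, the restrictions of an $(A,1)$-admissible bijection
have plausible signatures.

We count the plausible signatures of a node. There are at most $n^4$ choices for
the anchors and the non-interior borders. An interior border with length in
$[\lambda,2\lambda)$ lies within $(2A+2)\lambda$ of an anchor, so $O(A)$ gaps of
$Y$ qualify. By ii), only $O(\log2A)$ such dyadic classes occur. Each of the
resulting $O(A\log2A)$ gaps either is not a border or, by i), carries one of
$O(1/\eps)$ integers. The borders and an anchor determine $h(I)$. So the count is
at most $n^4(1/\eps)^{O(A\log2A)}$.

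We process the tree from the leaves up, and keep one partial solution for each
plausible signature found. At a leaf we try all images, and at any other node we
try all unions of solutions kept for its two children. The two signatures
determine whether the union is a partial solution. Indeed, the image sets decide
injectivity, the anchors decide the one new instance of \eqref{eq:A}, and the
recorded integers decide the new instances of \eqref{eq:round}. They also
determine the signature of the union, since each of its borders is a border of
one of the two images, with the same inner end. So if $f$ is an
$(A,1)$-admissible bijection, then by induction every node $I$ keeps a solution
with the signature of $f|_I$. In particular, the root keeps a solution.
\end{proof}

\subsection{Tightness of the Exponent}
We close this section by showing that the exponent in Theorem~\ref{thm:main}
cannot be improved.

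\begin{theorem}[Tightness of the Exponent]\label{thm:lb}
Given $n$-point sets $X,Y\subset\R^1$ and a rational $\alpha\ge1$, deciding
whether $\alpha(X,Y)\le\alpha$ is W[1]-hard with parameter $\lceil\alpha\rceil$.
Unless ETH fails, it cannot be decided in
$\varphi(\lceil\alpha\rceil)\,n^{o(\sqrt\alpha)}$-time for any computable
$\varphi$. This holds for instances whose bit length is polynomial in $n$.
\end{theorem}

We use the following published result. It is usually stated with the opposite
inequalities; the two forms differ only by reversing the order of
$[N]=\{1,\dots,N\}$.

\begin{theorem}[Grid Tiling {\cite{MS}; \cite[Section 14.4]{Book}}]\label{thm:grid}
Given sets $S_{ij}\subseteq[N]^2$ for $i,j\in[k]$, consider the problem of
choosing $(r_{ij},s_{ij})\in S_{ij}$ so that $r_{ij}\ge r_{i+1,j}$ for $i<k$ and
$s_{ij}\ge s_{i,j+1}$ for $j<k$. It is W[1]-hard with parameter $k$. Unless ETH
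fails, it has no $\varphi(k)N^{o(k)}$-time algorithm for any computable
$\varphi$.
\end{theorem}

Fix an integer $K\ge200$. In this subsection, admissible means $K$-admissible.
We first allow an instance to carry a \emph{list} $\Lambda\subseteq X\times Y$,
and ask for an admissible bijection contained in $\Lambda$.
Lemma~\ref{lem:lists} in the appendix removes the list afterwards.

Each cell of the grid will be represented by a set whose admissible bijections
encode two numbers in the images and preimages of its extreme points. The
difficulty is to offer $N$ choices while $K$ stays independent of $N$.

\begin{definition}[Selector]
A \emph{selector of order $M$} consists of a finite set $Z\subseteq[-w,w]$
containing $\pm w$, a number $e\in[0,w]$, numbers $p_1<\dots<p_M$ in $[-w,w]$,
and a list $\Lambda(S)\subseteq Z\times Z$ for every $S\subseteq[M]^2$, such that:
\begin{enumerate}
\item[(S1)] For every $(r,s)\in S$, some admissible bijection
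  $f\subseteq\Lambda(S)$ of $Z$ has
  $$f(\pm w)=p_r\pm e,\qquad f^{-1}(\pm w)=p_s\pm e.$$
\item[(S2)] For every admissible bijection $f\subseteq\Lambda(S)$ of $Z$, some
  $(r,s)\in S$ satisfies
  $$f(-w)\ge p_r-e,\quad f(w)\le p_r+e,\quad
  f^{-1}(-w)\ge p_s-e,\quad f^{-1}(w)\le p_s+e.$$
\end{enumerate}
We call $r$ and $s$ the \emph{first} and \emph{second values} of $f$, fixing one
choice if there are several.
\end{definition}

A \emph{copy at $(x,y)$ with relation $S$} consists of the \emph{blocks} $x+Z$
and $y+Z$ together with the translated list $(x,y)+\Lambda(S)$. Put
$$\omega=2w-\frac{2e}K\in[0,2w],\qquad\tau=\frac1K+\omega.$$
One copy follows another in \emph{steep position} if it is displaced from it by
$(h/K+\omega,h)$ for some $h\ge1$. It follows in \emph{flat position} if the
displacement is $(h,h/K+\omega)$.

\begin{lemma}[Tight Position]\label{lem:tight}
Let $w\le K^{-3}$. Let two copies in steep position carry bijections $f,f'$ with
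first values $r,r'$, and consider the rightmost pair of the first copy and the
leftmost pair of the second.
\begin{enumerate}[i)]
\item If these pairs satisfy $|\Delta y|\le K|\Delta x|$, then $r\ge r'$.
\item If $f,f'$ are given by (S1) and $r\ge r'$, then these pairs satisfy
  $|\Delta y|\le K|\Delta x|$.
\end{enumerate}
With the coordinates exchanged, the same holds for flat position and second
values.
\end{lemma}
\begin{proof}
We have $K\Delta x=K(h/K+\omega-2w)=h-2e$, while
$$\Delta y=h+f'(-w)-f(w)\ge h-2e+p_{r'}-p_r.$$
This proves i). For maps given by (S1), the last inequality is an equality. Its
right side is at least $1-4w>0$, and ii) follows.
\end{proof}

\begin{lemma}[Existence of Selectors]\label{lem:selector}
For every $d\ge0$, there is a selector of order at least $2^d$ with $23^d$ points
and $w\le K^{-3}$. Its points, and the list $\Lambda(S)$ for any given $S$, can
be computed in time polynomial in $2^d$ and $\log K$.
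\end{lemma}
\begin{proof}
For $d=0$, take $Z=\{0\}$, $M=1$, and $w=e=p_1=0$. The list is $\{(0,0)\}$ if
$S\ne\emptyset$, and is empty otherwise. Given a selector of order $M$ with
$w\le K^{-3}$, we now build a larger one.

\paragraph{Construction}
Call $r\in[M]$ \emph{proper} if $r\le\max\{1,M-1\}$. The indices $i,j$ range over
$\{-1,0,1\}$. Put
$$\mu=1-\frac\tau K,\quad\nu=\frac{10}K+2\omega,\quad
t_i^\pm=i\mu\pm\nu,\quad z_i^\pm=4+i\pm\frac1{8K}.$$
Let $Z'$ be the union of the $23$ blocks $c+Z$, where $c$ runs through
$$\pm10,\qquad j+i\tau,\qquad t_j^\pm,\qquad z_j^\pm.$$
The new values are the couples $(i,r)$ with $r$ proper, ordered
lexicographically. The new parameters are
$$w'=10+w,\qquad e'=\nu+e,\qquad p'_{(i,r)}=i\mu+p_r.$$
The numbers $p'_{(i,r)}$ increase, because $|p_r|\le w$. For a relation $S$ on
the new values, let
$$T_{ij}=\{(s,r)\mid((i,r),(j,s))\in S\}\cup
\{(s,r)\in[M]^2\mid r=M\text{ or }s=M\},$$
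and let $D=\{(r,r)\mid r\text{ is proper}\}$. The new list $\Lambda'(S)$ is the
union of the lists of the copies in Table~\ref{tab:copies}.

\begin{table}[tbh]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Copy & Position & Relation\\
\hline
center $(i,j)$ & $(j+i\tau,\ i+j\tau)$ & $T_{ij}$\\
ends of row $i$ & $(\pm10,\ t_i^\pm)$ & $D$\\
ends of column $j$ & $(t_j^\pm,\ \pm10)$ & $D$\\
idle copies of row $i$ & $(z_i^\pm,\ t_i^\pm)$ & $[M]^2$\\
idle copies of column $j$ & $(t_j^\pm,\ z_j^\pm)$ & $[M]^2$\\
switches $(i,j)$ & $(z_i^\pm,\ z_j^\pm)$ & $[M]^2$\\
\hline
\end{tabular}
\caption{The copies that form $\Lambda'(S)$. The two signs in a position agree.
The switches $(i,j)$ are included only if $S$ contains some $((i,r),(j,s))$.}
\label{tab:copies}
\end{table}

We record the geometry. The lower end of column $j$, the centers
$(-1,j),(0,j),(1,j)$, and the upper end of column $j$ follow one another in steep
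position. Indeed, the successive rises are $9+j\tau$, $1$, $1$, $9-j\tau$, and
substitution shows that each run equals the rise divided by $K$, plus $\omega$.
Symmetrically, the two ends and three centers of each row form a chain in flat
position.

The blocks fall into eight \emph{groups}: one block at each of $\pm10$; for each
$j$, the five blocks at $t_j^\pm$ and $j+i\tau$, which lie within $0.06$ of $j$;
and for each $j$, the two blocks at $z_j^\pm$, which lie within $0.01$ of $4+j$.
Points in different groups are more than $1/2$ apart. Points in different blocks
are more than $1/(5K)$ apart, since the smallest gap between blocks is
$1/(4K)-2w$.

\paragraph{Property (S2)}
Let $f\subseteq\Lambda'(S)$ be an admissible bijection of $Z'$. Since
$2Kw<1/(5K)$, it maps each block into, and hence onto, a block. Thus $f$ is a
union of admissible bijections on some of the copies in the table. These include
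all the centers, whose domain blocks appear in no other copy.

The block at $-10$ goes to $t_i^-$ for some $i$. The block at $z_i^-$ must then
use a switch, and goes to $z_j^-$ for some $j$. The images of the two blocks at
$z_i^\pm$ are within $1/4+2Kw<1/2$ of each other, so they lie in one group. Hence
the block at $z_i^+$ goes to $z_j^+$. The block at $t_i^+$ can now only be the
image of the block at $10$, and the blocks at $t_j^\pm$ can only go to $\pm10$.
So $f$ uses both ends of row $i$ and both ends of column $j$.

Let $(s,r)\in T_{ij}$ be the values at the center $(i,j)$. Let $(r_-,r_-)$ and
$(r_+,r_+)$ be the values at the ends of row $i$, and define $s_-,s_+$ in the same
way for column $j$. Applying Lemma~\ref{lem:tight} along the row and the column
gives
$$r_-\ge r\ge r_+,\qquad s_-\ge s\ge s_+.$$
As $r_-,s_-$ are proper, so are $r,s$. It follows that $((i,r),(j,s))\in S$: for
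$M\ge2$ by the definition of $T_{ij}$, and for $M=1$ because the switches $(i,j)$
are present. Finally,
\begin{align*}
f(-w')&\ge t_i^-+p_{r_-}-e\ge p'_{(i,r)}-e',\\
f(w')&\le t_i^++p_{r_+}+e\le p'_{(i,r)}+e'.
\end{align*}
The two bounds on $f^{-1}$ follow in the same way from column $j$.

\paragraph{Property (S1)}
Let $((i,r),(j,s))\in S$. We use all the centers, the ends of row $i$ and of
column $j$, the switches $(i,j)$, and the idle copies of the other rows and
columns. Each block then occurs once as a domain and once as an image.

Label row $i$ with $r$, column $j$ with $s$, and all other rows and columns with
$M$. On each center, we take the map given by (S1) for the label of its column
and the label of its row; this couple belongs to the relation of the center. We
take the maps for $(r,r)$ on the row ends, for $(s,s)$ on the column ends, and for
$(1,1)$ on the other copies. The union $f$ has
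$f(\pm w')=p'_{(i,r)}\pm e'$ and $f^{-1}(\pm w')=p'_{(j,s)}\pm e'$.

It remains to check that $f$ is admissible. By Lemma~\ref{lem:links} and symmetry,
it suffices to verify $|\Delta y|\le K|\Delta x|$ on the $X$-links between
different blocks. There are four kinds.
\begin{enumerate}[i)]
\item Between different groups, $K|\Delta x|>100$ and $|\Delta y|\le21$.
\item Between two centers, or a center and an end of column $j$, the copies are
  in steep position and have equal first values. Lemma~\ref{lem:tight} applies.
\item Between a center and an idle copy of a column,
  $K|\Delta x|\ge9-\tau-2e>8$. One image is within $0.06$ of $\pm1$ and the other
  is within $0.01$ of $3$, $4$, or $5$. So $|\Delta y|<7$.
\item Between the two blocks at $z_{i'}^\pm$, for any $i'$, we have
  $K|\Delta x|=1/4-2Kw>0.2$. Both images lie in one group, so
  $|\Delta y|\le0.12$.
\end{enumerate}

\paragraph{Size}
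Scaling the new selector by $K^{-4}$ restores $w\le K^{-3}$. Its order is
$3\max\{1,M-1\}$. The orders are thus $1,3,6,15,\dots$, and they lie between
$2^d$ and $3^d$. All coordinates have a common denominator $K^{O(1+d)}$ times
$8$. A list is assembled from a bounded number of lists of the previous selector,
which gives the running time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take an instance of grid tiling with $k\ge2$. Put $K=200k$, and apply
Lemma~\ref{lem:selector} with $d=\lceil\log_2N\rceil$. For $i,j\in[k]$, place a
copy with relation $S_{ij}$ at
$$(j+i\tau,\ i+j\tau).$$
Let $X$ and $Y$ be the unions of the domain blocks and of the image blocks, and
let $\Lambda$ be the union of the lists. The copy $(i+1,j)$ follows $(i,j)$ in
steep position, and the copy $(i,j+1)$ follows it in flat position.

An admissible bijection contained in $\Lambda$ restricts to a bijection on each
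copy. By Lemma~\ref{lem:tight}, the values supplied by (S2) solve the tiling
instance. Conversely, given a tiling, we take the union of the maps supplied by
(S1). The $X$-links between copies with the same $j$ satisfy
$|\Delta y|\le K|\Delta x|$ by Lemma~\ref{lem:tight}. The $X$-links between copies
with different $j$ have $|\Delta x|\ge1-k\tau-2w>1/2$ and
$|\Delta y|\le k+1<K/2$. The $Y$-links are symmetric, so the union is admissible.

Lemma~\ref{lem:lists} turns $(X,Y,\Lambda)$ into an equivalent instance without a
list. It has $(kN)^{O(1)}$ points, bit length polynomial in the number of points,
and a threshold $\alpha$ with $K^2<\alpha\le K^2+K$. Since
$\sqrt\alpha=\Theta(k)$, both claims follow from Theorem~\ref{thm:grid}.
\end{proof}

\section{Conclusions and Future Work}
We have shown that minimum-distortion maps on the line can be computed in
polynomial time for every constant distortion, and that, under ETH, the degree of
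the polynomial is $\Theta(\sqrt\alpha)$. The approximation scheme removes the
dependence of the degree on $\alpha$. We do not know whether the term
$\alpha\log2\alpha$ in its running time can be lowered to about $\sqrt\alpha$, or
whether a scheme of this kind exists for injections. Our hard instances use
coordinates with polynomially many bits, so it also remains open whether the
exact problem is fixed-parameter tractable for polynomially bounded integer
coordinates.

\appendix
\renewcommand{\thesection}{\Alph{section}}
\section{Additional Lemma}

\begin{lemma}[Removing the List]\label{lem:lists}
Let $X,Y$ be sets of $n\ge2$ rationals, let $\Lambda\subseteq X\times Y$, and let
$K\ge200$ be an integer. In polynomial time, one can compute sets $X^*,Y^*$ of
$n(n+3)$ rationals and a number $\alpha\in(K^2,K^2+K]$ such that
$\alpha(X^*,Y^*)\le\alpha$ if and only if $\Lambda$ contains a $K$-admissible
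bijection $X\to Y$.
\end{lemma}
\begin{proof}
Consider the ratios of a distance in $Y$ to a distance in $X$, and their
reciprocals. Let $\eta\in(0,1]$ be the largest number such that each of them that
exceeds $K$ is at least $K+\eta$. Let $\Gamma$ be the least integer such that
$\Gamma\ge16K$ and all non-zero distances in $X$ and $Y$ lie in
$[1/\Gamma,\Gamma]$. Put
$$\alpha=K^2+\frac{K\eta}2,\qquad\theta=\eta\Gamma^{-7},\qquad
\gamma=\Gamma^2\theta.$$
Write $Y=\{y_1,\dots,y_n\}$. For $1\le j\le n$, define
$$u_j(x)=\begin{cases}1,&(x,y_j)\in\Lambda\\ 1/16,&\text{otherwise,}\end{cases}
\qquad
v_j(y)=\begin{cases}K/4,&y=y_j\\ 1,&\text{otherwise.}\end{cases}$$
Also let $u_{n+1}=v_{n+2}=1$ and $v_{n+1}=u_{n+2}=K$. To obtain $X^*$, replace
each $x\in X$ by the \emph{cluster} consisting of $x$, with index $\infty$, and
the points $x+\theta^ju_j(x)$, with index $j$, for $1\le j\le n+2$. Define $Y^*$
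in the same way from the $v_j$. All these numbers have polynomial bit length.

Two points of $X^*$ in the clusters of $x\ne x'$ have \emph{level} $0$ and
\emph{nominal distance} $|x-x'|$. Two distinct points in the cluster of $x$ have
level $j$, the smaller of their indices, and nominal distance $\theta^ju_j(x)$.
We use the same terms for $Y^*$. A nominal distance of level $j$ lies in
$[\theta^j/\Gamma,\theta^j\Gamma]$, and the true distance is between $1-\gamma$
and $1+\gamma$ times the nominal one.

We first show that a bijection $F:X^*\to Y^*$ with $\Dist(F)\le\alpha$ preserves
levels. Since $\Lip(F^{-1})\ge\diam X^*/\diam Y^*$ and $\alpha\le\Gamma^2$, we
have $\Lip(F)\le2\Gamma^4$. Likewise, $\Lip(F^{-1})\le2\Gamma^4$. A change of
level would multiply or divide a distance by at least
$1/(2\Gamma^2\theta)>2\Gamma^4$, which is impossible.

A level-preserving bijection $F$ maps clusters onto clusters, so it induces a
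bijection $f:X\to Y$. Conversely, every bijection $f$ is induced by such an $F$,
obtained by matching equal indices. Put
\begin{align*}
A_f&=\max\Big\{\Lip(f),\ \max_{x,j}\frac{v_j(f(x))}{u_j(x)}\Big\},\\
B_f&=\max\Big\{\Lip(f^{-1}),\ \max_{x,j}\frac{u_j(x)}{v_j(f(x))}\Big\}.
\end{align*}
Every level from $1$ to $n+2$ occurs in every cluster, so $A_f$ and $B_f$ are the
largest ratios of nominal distances under $F$ and $F^{-1}$. Hence $\Dist(F)$ is
within a factor $\big(\frac{1+\gamma}{1-\gamma}\big)^2\le1+5\gamma$ of $A_fB_f$.

The indices $n+1$ and $n+2$ give $A_f,B_f\ge K$. For $j\le n$, the ratio
$v_j(f(x))/u_j(x)$ equals $4K$ if $f(x)=y_j$ and $(x,y_j)\notin\Lambda$. In all
other cases, it is $1$, $16$, or $K/4$. Thus $A_fB_f=K^2$ if $f$ is
$K$-admissible and contained in $\Lambda$, and $A_fB_f\ge K(K+\eta)$ otherwise.
Since $\gamma<\eta/(20K)$, we have
$$K^2(1+5\gamma)\le\alpha<\frac{K(K+\eta)}{1+5\gamma},$$
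which proves the equivalence.
\end{proof}

\end{document}
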